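\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Ha}{\widehat{\mathcal H}}
\newcommand{\Sl}{\mathcal L}
\newcommand{\Sd}{\mathcal S}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\bo}{\mathsf b}
\newcommand{\tp}{\mathsf t}
\newcommand{\mi}{\mathsf m}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\res}{\operatorname{res}}
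\newcommand{\tier}{\operatorname{tier}}
\newcommand{\dep}{\operatorname{dp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\LNX}[1]{LNX$_{#1}$}

\title[Simple modules of Schur algebras in type B]{Simple modules and quasi-heredity\\ for all Schur algebras of type B}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify the simple modules of the type B Schur algebra $\Sl^n(m)$ over an arbitrary field, for all $n$ and $m$ and all parameters $(Q,q)$. They are indexed by an explicit set of monomials recording Jucys--Murphy eigenvalues, and a crystal isomorphism converts these monomials into the bipartitions that label the same modules in the cellular structure.

As a consequence, the quasi-heredity criterion that Munasinghe and Webster proved for $m\geq 2n$ holds unchanged for every $m\geq 2$. This proves the conjecture of Lai, Nakano and Xiang for all even $m$, and disproves the conjecture of Munasinghe and Webster for small odd $m$.
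\end{abstract}
\maketitle

\section{Introduction}

The $q$-Schur algebra of Dipper and James \cite{DJ} is the commutant of the type A Hecke algebra on $(\K^m)^{\otimes n}$. Whatever the field $\K$ and the parameter $q$, it is quasi-hereditary, and its simple modules are indexed by the partitions of $n$ with at most $m$ rows. The type B Hecke algebra $\Hh_n$, with parameters $Q,q\in\K^\times$, acts on the same space. Its commutant $\Sl^n(m)$ was studied by Lai and Luo \cite{LL} and by Lai, Nakano and Xiang \cite{LNX}. Here both quasi-heredity and the number of simple modules depend on the parameters.

Munasinghe and Webster \cite{MW} realized $\Sl^n(m)$ as a corner of the cyclotomic $q$-Schur algebra of \cite{DJM}. Its simple modules are therefore labeled by certain bipartitions of $n$, called {\bf \LNX{m}}, and they asked which ones. For {\bf large} $m$, meaning $m\geq 2n$, they decided when $\Sl^n(m)$ is quasi-hereditary, and they found the \LNX{m} bipartitions provided $q$ is not a root of unity of order at most $n$. In this paper we remove the hypotheses on both $m$ and $q$.

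Write $m=2r+\delta$ with $\delta\in\{0,1\}$. The box $(a,b,\ell)$ in row $a$ and column $b$ of component $\ell$ has a {\bf residue} and a {\bf tier}:
\[
\res(a,b,1)=Qq^{b-a},\quad \res(a,b,2)=-q^{b-a},\qquad \tier(a,b,1)=a-\delta,\quad \tier(a,b,2)=a.
\]
The cell modules of $\Sl^n(m)$ are indexed by the set $\Pi_n(m)$ of bipartitions of $n$ whose boxes all have tier at most $r$. Using commuting variables $z_{j,u}$, where $j\geq0$ and $u\in\K$, we attach to a bipartition $\la$ the monomial
\[
\omega_\la=\prod_{B\in\la}z_{\tier(B),\res(B)}.
\]

\begin{ithm}\label{A}
For any $\K,Q,q,n$ and $m$, every simple $\Sl^n(m)$-module $D$ has a one-dimensional highest weight space. The Jucys--Murphy eigenvalues on this space define a monomial $\omega(D)$, and $D\mapsto\omega(D)$ is a bijection from the isomorphism classes of simple modules to the set $\{\omega_\la\mid\la\in\Pi_n(m)\}$.
\end{ithm}

The simple module with cellular label $\la$ need not have monomial $\omega_\la$. To pass between the two labels we use Kashiwara operators $\tilde f_u$, which act on bipartitions and on monomials by the parenthesis rules of Section \ref{sec:crystal}. Let $e\in\{1,2,\dots,\infty\}$ be the multiplicative order of $q$. A {\bf seed} is a bipartition $((a),e\sigma)$, where $a\geq0$ and $e\sigma=(e\sigma_1,e\sigma_2,\dots)$ for a partition $\sigma$. We require $a=0$ if $m$ is even and $\sigma=\emptyset$ if $e=\infty$.

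\begin{ithm}\label{B}
Let $m$ be arbitrary and let $\la$ be a bipartition of $n$.
\begin{enumerate}
\item If $Q\notin-q^\Z$, then $\la$ is \LNX{m} if and only if $\la\in\Pi_n(m)$.
\item If $q=1$ and $Q=-1$, then $\la$ is \LNX{m} if and only if it is a seed in $\Pi_n(m)$.
\item If $q\neq1$ and $Q\in-q^\Z$, then $\la$ is \LNX{m} if and only if $\la=\tilde f_{u_1}\cdots\tilde f_{u_p}\rho$ for a seed $\rho$ and the monomial $\tilde f_{u_1}\cdots\tilde f_{u_p}\omega_\rho$ involves no $z_{j,u}$ with $j>r$.
\end{enumerate}
In (3), the monomial is independent of the expression chosen for $\la$. It is the one attached to the simple module by Theorem \ref{A}, and the condition on it is automatic for large $m$.
\end{ithm}

For large $m$, then, the crystal components that are new at a root of unity come from placing $e\sigma$ in the second component. An answer of this kind, in terms of Heisenberg crystal operators, was anticipated in \cite{MW}. Case (1) already follows from \cite{LNX}.

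\begin{ithm}\label{C}
For every $n\geq1$ and $m\geq2$, the following conditions are equivalent:
\begin{enumerate}
\item $\Sl^n(m)$ is quasi-hereditary.
\item Every element of $\Pi_n(m)$ is \LNX{m}.
\item The map $\la\mapsto\omega_\la$ is injective on $\Pi_n(m)$.
\item There is no integer $k$ with $Q=-q^k$ in the range $-n<k<n$ (for $m$ even) or $\frac{4-n}{2}\leq k<n$ (for $m$ odd).
\end{enumerate}
\end{ithm}

The only case left out is $\Sl^n(1)=\K$. For even $m$, Theorem \ref{C} is \cite[Conj.~6.1.3]{LNX}. For odd $m$, the conjecture in \cite[\S6]{MW} has the upper bound $k<\min(n,\frac{m+1}2)$ in place of $k<n$, so it fails whenever $3\leq m\leq 2n-3$.

There is further earlier work for even $m$, where $\Sl^n(m)$ is a slim cyclotomic $q$-Schur algebra of level two. Deng, Du and Yang \cite{DDY} derived a classification of the simple modules of slim algebras from the affine case. They deferred roots of unity and quasi-heredity to a sequel which, to our knowledge, has not appeared. Recently, Song and Wang \cite{SW} showed that cyclotomic $q$-web categories categorify integrable highest weight modules of quantum affine $\mathfrak{gl}_e$. In level two this corresponds to large even $m$, and we claim no priority for a parametrization of the simple modules in that range. Our contribution is the treatment of both parities and all sizes of $m$, in every characteristic. Our proofs use neither paper.

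Theorem \ref{A} is modeled on the highest weight theory of finite $W$-algebras \cite{BK} and truncated shifted Yangians \cite{KTWWY}. In particular, the monomials $\omega_\la$ form a version of the product monomial crystal of \cite{KTWWY}. In Section \ref{sec:hw} we show that a simple module is determined by its monomial and that each $\omega_\la$ occurs. The harder point is that no other monomial occurs. We prove this in Section \ref{sec:crystal} by showing that restriction acts on characters as a derivation.

\section{Preliminaries}
All the Schur algebras below are cellular, so the labels of their simple modules are unaffected by field extension. We therefore assume that $\K$ is algebraically closed.

\subsection{Hecke algebras and cyclotomic Schur algebras}
The algebra $\Hh_n$ has generators $T_0,\dots,T_{n-1}$ satisfying the type B braid relations, $(T_0-Q)(T_0+1)=0$, and $(T_i-q)(T_i+1)=0$ for $i>0$. Its Jucys--Murphy elements are $L_1=T_0$ and $L_{i+1}=q^{-1}T_iL_iT_i$.

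Let $P=\K[X_1,\dots,X_n]$ and let $\Ha=\bigoplus_{w\in\Sym_n}PT_w=\bigoplus_{w\in\Sym_n}T_wP$ be the polynomial part of the affine Hecke algebra, in which
\begin{equation}\label{bern}
T_if=s_i(f)T_i+(q-1)X_{i+1}\frac{f-s_i(f)}{X_{i+1}-X_i}\qquad(f\in P).
\end{equation}
It maps onto $\Hh_n$ by $X_i\mapsto L_i$, and has an anti-involution $*$ fixing all $T_i$ and $X_i$. For a bicomposition $\mu$ of $n$ with Young subgroup $\Sym_\mu$, set
\[
u_\mu=\prod_{i\leq|\mu^{(1)}|}(X_i+1),\qquad x_\mu=\sum_{w\in\Sym_\mu}T_w,\qquad m_\mu=u_\mu x_\mu=x_\mu u_\mu,
\]
and use the same symbols for their images in $\Hh_n$. Since $\Ha$ is free over the finite type A Hecke algebra and $u_\mu$ is not a zero divisor in $\Ha$, we have
\begin{equation}\label{ideals}
x_\mu\Ha=\{h\mid T_ih=qh\text{ for all }s_i\in\Sym_\mu\},\qquad m_\mu\Ha=x_\mu\Ha\cap u_\mu\Ha.
\end{equation}

Let $M^\mu=m_\mu\Hh_n$, with identity map $\varphi_\mu$, and let $\Sd^n=\bigoplus_{\mu,\nu}\Hom_{\Hh_n}(M^\nu,M^\mu)$. We sum over all bicompositions of $n$, so $\Sd^n$ is locally unital and Morita equivalent to the usual cyclotomic $q$-Schur algebra. Modules are left modules of finite length.

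By \cite{DJM}, $\Sd^n$ has a cellular basis $\{\varphi_{ST}\}$ indexed by pairs of semistandard tableaux of the same shape. If $S,T$ have shape $\la$ and types $\mu,\nu$, then
\[
\varphi_{ST}(m_\nu)=h_Sm_\la h_T^*,\qquad h_S=\sum_{\mathfrak s}T_{w_{\mathfrak s}}.
\]
Here $\mathfrak s$ runs over the standard tableaux that become $S$ when each number is replaced by the index of its $\mu$-block, and $w_{\mathfrak s}$ carries the row reading tableau to $\mathfrak s$. The cell module $C^\la$ has a simple head $D^\la$, with $\varphi_\la D^\la\neq0$. Its other composition factors are modules $D^\kappa$, where $\kappa\lhd\la$ has the same multiset of residues as $\la$.

\subsection{The algebra $\Sl^n(m)$}
Fix the parity $\delta$. A {\bf weight} is a bicomposition $\mu=((\mu_0),(\mu_1,\mu_2,\dots))$, with $\mu_0=0$ if $\delta=0$. We order weights by dominance of the sequences $(\mu_0,\mu_1,\dots)$. From now on, a {\bf tableau} is a semistandard tableau whose type is a weight. Its entries are integers, at least $1-\delta$ in the first component and at least $1$ in the second. The tier of a box is the least entry it can have.

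Let $1_m$ be the sum of the $\varphi_\mu$ over weights with $\mu_j=0$ for $j>r$. By \cite[\S2]{MW}, we have $\Sl^n(m)\cong1_m\Sd^n1_m$, and this algebra is cellular with cell modules the non-zero $1_mC^\la$. These are indexed by $\Pi_n(m)$. Its simple modules are the non-zero $1_mD^\la$, and $\la$ is \LNX{m} when $1_mD^\la\neq0$. We call $\la$, or $D^\la$, simply {\bf LNX} if this holds for some $m$ of parity $\delta$.

\begin{thm}[{\cite[Th.~3.1]{KX}}]\label{KX}
A cellular algebra is quasi-hereditary exactly when it has as many simple modules as cells.
\end{thm}

\subsection{Characters}
Let $\mu$ be a weight. The ring $P^{\Sym_\mu}$ acts on $M^\mu$ by left multiplication, and hence on $N_\mu=\varphi_\mu N$ for any $\Sd^n$-module $N$. A homomorphism $P^{\Sym_\mu}\to\K$ amounts to a sequence of multisets $\beta_j$ in $\K$ of sizes $\mu_j$. We encode it as the monomial $\gamma=\prod_j\prod_{v\in\beta_j}z_{j,v}$, and say that $\gamma$ has weight $\mu$ and {\bf depth} $\dep\gamma=\sum_jj\mu_j$. Let $N_\gamma\subset N_\mu$ be the generalized eigenspace, and define the formal sum
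\[
\ch N=\sum_\gamma(\dim N_\gamma)\,\gamma.
\]
This is additive in exact sequences, and a simple module is LNX exactly when its character is non-zero. The next lemma, essentially due to James and Mathas, says that $\ch C^\la$ is a product of two loop Schur functions in the sense of \cite{LP}.

\begin{lem}\label{char}
We have $\ch C^\la=\sum_S\prod_{B\in\la}z_{S(B),\res(B)}$, summed over the tableaux of shape $\la$. In particular, $\ch C^\la$ is $\omega_\la$ plus monomials of strictly lower weight.
\end{lem}
\begin{proof}
Evaluation at $m_\la$ embeds $C^\la_\mu$ in the Specht module, compatibly with $P^{\Sym_\mu}$. It sends the basis vector indexed by $S$ to the sum of the Murphy basis vectors $m_{\mathfrak s}$ over the $\mathfrak s$ appearing in $h_S$. These sums have disjoint supports. By \cite[Prop.~3.7]{JM}, the $L_i$ act triangularly on the $m_{\mathfrak s}$ for any total order refining dominance, and the diagonal entry is the residue of the box of $\mathfrak s$ containing $i$. Order the $S$ by their least $\mathfrak s$. Then $P^{\Sym_\mu}$ acts triangularly on $C^\la_\mu$ with the asserted eigenvalues.
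\end{proof}

Under the specialization $z_{j,v}\mapsto t_j$, we obtain a product of Schur functions:
\begin{equation}\label{schur}
\ch C^\la\longmapsto s_{\la^{(1)}}(t_{1-\delta},t_{2-\delta},\dots)\,s_{\la^{(2)}}(t_1,t_2,\dots).
\end{equation}
Thus for every $N$, the number $\dim N_\mu$ is symmetric in $\mu_1,\mu_2,\dots$.

\section{Highest weights}\label{sec:hw}
\subsection{Factoring homomorphisms}
We adapt the triangular factorization of \cite{BLM}. Related spanning sets of double cosets decorated by symmetric polynomials appear in \cite{DDY,SSW}. For weights $\mu,\nu$, let
\[
\Ha_{\mu\nu}=\{h\in\Ha\mid hm_\nu\in m_\mu\Ha\}.
\]
Left multiplication by $h\in\Ha_{\mu\nu}$ gives a homomorphism $M^\nu\to M^\mu$ that depends only on $hx_\nu$. Also $\Ha_{\mu\kappa}\Ha_{\kappa\nu}\subset\Ha_{\mu\nu}$.

\begin{lem}\label{lift}
Every homomorphism $M^\nu\to M^\mu$ comes from $\Ha_{\mu\nu}$.
\end{lem}
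\begin{proof}
Let $S$ have shape $\la$ and type $\mu$. The element $h_Sx_\la$ is the sum of the $T_w$ over an $(\Sym_\mu,\Sym_\la)$ double coset, so it lies in $x_\mu\Ha$. The zeros of $S$ begin the first row of the first component, so each $w_{\mathfrak s}$ fixes $1,\dots,\mu_0$. Hence $h_S$ commutes with $u_\mu$, which divides $u_\la$. By \eqref{ideals}, $h_Sm_\la\in m_\mu\Ha$. Applying this to $T$ as well and using $*$, we find that $h_Sm_\la h_T^*\in m_\mu\Ha\cap\Ha m_\nu$. So every $\varphi_{ST}$ lifts.
\end{proof}

Draw $w\in\Sym_n$ as $n$ strands, joining position $i$ at the bottom to $w(i)$ at the top, and attach the variable $X_{w(i)}$ to this strand. For a strand $\xi$, let $\bo(\xi)$ be the index of the $\nu$-block containing its bottom, and $\tp(\xi)$ that of the $\mu$-block containing its top. The strands with given values of $\bo$ and $\tp$ form a {\bf bundle}.

\begin{defn}
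A pair $(w,f)\in\Sym_n\times P$ is {\bf admissible} for $(\mu,\nu)$ if:
\begin{enumerate}
\item[(a)] strands with equal $\bo$ do not cross, while strands with equal $\tp$ and different $\bo$ do;
\item[(b)] $f$ is symmetric in the variables of each bundle;
\item[(c)] $f$ is divisible by the product $U_w$ of the $X+1$, over the variables $X$ of the strands with $\tp=0<\bo$.
\end{enumerate}
\end{defn}

Let $\mathcal D_\nu$ be the set of shortest representatives of the cosets $w\Sym_\nu$, so that $\Ha x_\nu$ is free over $P$ on the $T_wx_\nu$ with $w\in\mathcal D_\nu$. Write $h\equiv fT_w$ if $h-fT_w\in\sum_{\ell(v)<\ell(w)}PT_v$.

\begin{lem}\label{adm}\hfill
\begin{enumerate}
\item Let $h\in\Ha_{\mu\nu}$ and $hx_\nu=\sum_{v\in\mathcal D_\nu}f_vT_vx_\nu$. If $w$ has maximal length subject to $f_w\neq0$, then $(w,f_w)$ is admissible.
\item If $(w,f)$ is admissible, then some $h\in\Ha_{\mu\nu}$ satisfies $h\equiv fT_w$.
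\end{enumerate}
\end{lem}
\begin{proof}
(1) Put $y=hx_\nu$. Since $yu_\nu\in m_\mu\Ha$, we have $T_iy=qy$ for $s_i\in\Sym_\mu$. Fix such an $i$. For $v\in\mathcal D_\nu$, either $s_iv\in\mathcal D_\nu$ and $T_i$ preserves $PT_vx_\nu+PT_{s_iv}x_\nu$, or $T_iT_vx_\nu=qT_vx_\nu$ and $T_i$ preserves $PT_vx_\nu$. The second case occurs when the strands ending at $i$ and $i+1$ have equal $\bo$.

If $s_iw$ were in $\mathcal D_\nu$ and longer than $w$, then $T_{s_iw}x_\nu$ would have coefficient $s_i(f_w)\neq0$ in $T_iy$ and $0$ in $qy$. Thus $\bo$ weakly decreases along each $\mu$-block, which gives (a) and shows that each bundle ends in consecutive positions. If $i$ and $i+1$ are ends of the same bundle, then \eqref{bern} gives
\[
0=(T_i-q)f_wT_wx_\nu=\frac{qX_i-X_{i+1}}{X_{i+1}-X_i}\,(f_w-s_if_w)\,T_wx_\nu,
\]
which proves (b). Finally, the coefficient of $T_wx_\nu$ in $yu_\nu$ is $f_w\,w(u_\nu)$. It is divisible by $u_\mu$, and this is (c).

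(2) Let $d$ be the shortest element of $\Sym_\mu w\Sym_\nu$, and let $\Sym_\zeta=\Sym_\mu\cap d\Sym_\nu d^{-1}$. The blocks of this Young subgroup correspond to the bundles. By (a), $w=\tau_0d$ with lengths adding, where $\tau_0$ is the longest among the shortest coset representatives $\tau$ for $\Sym_\mu/\Sym_\zeta$. Put $g=\tau_0^{-1}(f)$ and $h=\sum_\tau T_\tau gT_d$. Then $h\equiv fT_w$.

We have $T_dx_\nu\in x_\zeta\Ha$, and $g$ commutes with $x_\zeta$ by (b). Since $\sum_\tau T_\tau x_\zeta=x_\mu$, this gives $hx_\nu\in x_\mu\Ha$. Next, let $a$ be the number of strands with $\bo=\tp=0$. As $d$ fixes $1,\dots,a$, the factor $\prod_{i\leq a}(X_i+1)$ of $u_\nu$ commutes with $T_d$. By (c), its product with $g$ is divisible by $u_\mu$, which commutes with each $T_\tau$. So $hu_\nu\in u_\mu\Ha$. Now \eqref{ideals} shows that $hm_\nu\in m_\mu\Ha$.
\end{proof}

\begin{prop}\label{factor}
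Let $\mu,\nu$ be weights. Every homomorphism $M^\nu\to M^\mu$ is a sum of maps that factor through modules $M^\kappa$ for weights $\kappa\unrhd\mu,\nu$. Every endomorphism of $M^\mu$ is an element of $P^{\Sym_\mu}$ plus a sum of maps that factor through modules $M^\kappa$ for weights $\kappa\rhd\mu$.
\end{prop}
\begin{proof}
Let $(w,f)$ be admissible. By (a), two strands cross exactly when they can be named $\xi,\eta$ so that $\bo(\xi)<\bo(\eta)$ and $\tp(\xi)\geq\tp(\eta)$. Set $\mi=\min(\bo,\tp)$, and let $\kappa_j$ be the number of strands with $\mi=j$. Then $\kappa$ is a weight dominating $\mu$ and $\nu$. At a middle height, arrange the strands by increasing $\mi$, breaking ties by their order at the top. This factors $w=w'w''$, with $w''$ the lower half.

{\bf The permutations.} Strands with equal $\mi$ do not cross in $w'$. Suppose $\mi(\xi)<\mi(\eta)$. If $\tp(\xi)<\tp(\eta)$, they do not cross in $w'$. Otherwise $\mi(\xi)<\mi(\eta)\leq\tp(\eta)\leq\tp(\xi)$, so $\bo(\xi)=\mi(\xi)<\bo(\eta)$. Then they cross in $w$ but not in $w''$, and hence cross in $w'$. So $w'$ satisfies (a) for $(\mu,\kappa)$, and no two strands cross twice. In particular, $\ell(w)=\ell(w')+\ell(w'')$, and strands with equal $\bo$ do not cross in $w''$.

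If $\mi(\xi)=\mi(\eta)$ and $\bo(\xi)<\bo(\eta)$, then $\tp(\eta)=\mi(\eta)\leq\tp(\xi)$. These strands cross in $w$ but not in $w'$, and hence cross in $w''$. So $w''$ satisfies (a) for $(\kappa,\nu)$.

{\bf The polynomials.} Let $Y_{ij}$ be the set of variables of the strands with $\bo=i$ and $\tp=j$. For $i<j$, this is a bundle of $w'$. For $i>j$, it is a bundle of $w''$, and so is each union $\bigcup_{j\geq i}Y_{ij}$. Dividing generating functions expresses the elementary symmetric polynomials in $Y_{ii}$ in terms of those in $\bigcup_{j\geq i}Y_{ij}$ and those in the $Y_{ij}$ with $j>i$. Hence $f/U_w$ is a sum of products $f'f''$, with $f'$ symmetric in the bundles of $w'$ and $f''$ in those of $w''$.

No strand has $\tp=0<\mi$, and $\mi=0<\bo$ is equivalent to $\tp=0<\bo$. So $(w',f')$ and $(w'',(w')^{-1}(U_wf''))$ are admissible. Lemma \ref{adm}(2) now gives elements $h'\in\Ha_{\mu\kappa}$ and $h''\in\Ha_{\kappa\nu}$ with $\sum h'h''\equiv fT_w$.

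{\bf The induction.} Given $h\in\Ha_{\mu\nu}$, apply this construction to a longest term of $hx_\nu$, using Lemma \ref{adm}(1). Subtracting $\sum h'h''$ removes that term and changes only shorter ones. Repeating, and using Lemma \ref{lift}, proves the first assertion. If $\kappa=\mu=\nu$ at some step, then $\bo=\tp$ on every strand. In that case $w=1$ and $f\in P^{\Sym_\mu}$, and we subtract $f$ itself. This proves the second assertion.
\end{proof}

\subsection{Highest monomials}
\begin{thm}\label{hw}
Let $D$ be an LNX simple module.
\begin{enumerate}
\item There is a monomial $\omega(D)$ such that $\ch D$ is $\omega(D)$ plus monomials of strictly lower weight, and hence of greater depth. It determines $D$ up to isomorphism.
\item We have $1_mD\neq0$ if and only if $\omega(D)$ involves no $z_{j,u}$ with $j>r$.
\item For every $\la$, some composition factor of $C^\la$ has highest monomial $\omega_\la$. If $\la$ is itself a weight, then this factor is $D^\la$.
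\end{enumerate}
\end{thm}
\begin{proof}
Only finitely many weights dominate a given one, so there is a maximal weight $\mu$ with $D_\mu\neq0$. Since $D$ is simple, $D_\nu=\varphi_\nu\Sd^n\varphi_\mu D_\mu$. If $D_\nu\neq0$, Proposition \ref{factor} gives $\kappa\unrhd\mu,\nu$ with $D_\kappa\neq0$. Thus $\nu\unlhd\kappa=\mu$.

By the same proposition, $\End(M^\mu)$ acts on its simple module $D_\mu$ through $P^{\Sym_\mu}$. So $\dim D_\mu=1$, and we let $\omega(D)$ be the corresponding monomial. It determines $D_\mu$ as an $\End(M^\mu)$-module, and therefore determines $D$. This proves (1). Part (2) holds because a weight dominating one supported in $[0,r]$ is again supported there. Part (3) follows from Lemma \ref{char} and the fact that $\varphi_\la D^\la\neq0$.
\end{proof}

\subsection{A counterexample}\label{sec:counter}
This already suffices to refute the conjecture in \cite[\S6]{MW}. Take $n=m=3$ and $Q=-q^2$, with $q$ of infinite order. The conjecture predicts that $\Sl^3(3)$ is quasi-hereditary. Abbreviate $z_{j,-q^i}$ to $z_{ji}$. Three of the cell modules $1_3C^\la$ have the following characters:
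\[
\begin{array}{c|c|c}
((1,1),(1))&((1),(2))&(\emptyset,(3))\\\hline
z_{02}z_{11}z_{10}&(z_{02}+z_{12})z_{11}z_{10}&z_{12}z_{11}z_{10}
\end{array}
\]
They are linearly dependent, whereas the characters of the simple modules are independent by Theorem \ref{hw}. So the decomposition matrix cannot be square and unitriangular. There are fewer simple modules than cells, and $\Sl^3(3)$ is not quasi-hereditary.

\begin{rmk}
Likewise, if $n=m=2$ and $Q=-q$, the cell modules for $((1),(1))$ and $(\emptyset,(2))$ both have character $z_{10}z_{11}$. So $\Sl^2(2)$ is not quasi-hereditary, and this entry of the table in \cite[\S3.2]{MW} needs to be corrected.
\end{rmk}

\section{Restriction and crystal graphs}\label{sec:crystal}
In this section, $q\neq1$ and $Q\in-q^\Z$. Until Section \ref{sec:compare}, we fix a residue $u$.

\subsection{The crystal of simple modules}
Let $\mathcal F$ be the sum over $n\geq0$ of the rational Grothendieck groups of the $\Sd^n$. Let $E_u$ send $[C^\la]$ to the sum of the $[C^\kappa]$ obtained by removing a $u$-box (a box of residue $u$), and define $F_u$ by adding one. No two $u$-boxes are adjacent, so these operators make $\mathcal F$ a direct sum of tensor powers of the two-dimensional $\mathfrak{sl}_2$-module. The $\mathfrak{sl}_2$-weight of $[C^\la]$ is the number of addable $u$-boxes minus the number of removable ones. It depends only on the multiset of residues of $\la$, so it is shared by all composition factors of $C^\la$.

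Wada \cite[\S\S3--4]{W} constructed exact restriction and induction functors that induce $\sum_uE_u$ and $\sum_uF_u$ on $\mathcal F$. Separating multisets of residues, we see that \emph{$E_u$ and $F_u$ have non-negative matrices in the basis of simple modules}. We need nothing else about these functors.

By an {\bf $\mathfrak{sl}_2$-crystal} we mean a set graded by $\Z_{\geq0}$ and partitioned into strings $x,\tilde f_ux,\dots,\tilde f_u^kx$, where $\tilde f_u$ raises the degree by one. We give $\tilde f_u^tx$ the $\mathfrak{sl}_2$-weight $k-2t$, and write $\ve(\tilde f_u^tx)=t$ and $(\tilde f_u^tx)^\circ=x$. The maps $\ve$ and $\circ$ determine $\tilde f_u$ and its partial inverse $\tilde e_u$. The next two lemmas are variants of standard arguments about perfect bases \cite{BeK}.

\begin{lem}\label{perfect}
The simple modules form an $\mathfrak{sl}_2$-crystal in which $\ve(D)$ is the largest $t$ with $E_u^t[D]\neq0$. For this $t$, the class $E_u^t[D]$ is a positive multiple of $[D^\circ]$. The LNX simple modules form a union of strings.
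\end{lem}
\begin{proof}
By positivity, $K_t=\ker E_u^{t+1}$ is spanned by classes of simple modules. In $\mathfrak{sl}_2$-weight $k$, the quotient $K_t/K_{t-1}$ vanishes if $k+t<0$. Otherwise, $E_u^t$ maps it isomorphically to the weight $k+2t$ part of $K_0$, with inverse a positive multiple of $F_u^t$. A non-negative matrix with a non-negative inverse is a monomial matrix. This proves the first two assertions, and shows that $[D]$ occurs in $F_u^t[D^\circ]$.

By \eqref{schur}, the multiplicity of a weight $\mu$ in the restriction of $N$ is the multiplicity in $N$ of $\mu$ with a final part $1$ appended. By the Pieri rule, induction multiplies the specialized character by $\delta t_0+2(t_1+t_2+\cdots)$. So both functors preserve the property $\ch N=0$, and $D$ is LNX if and only if $D^\circ$ is.
\end{proof}

\begin{lem}\label{compare}
Let $X,Y$ be $\mathfrak{sl}_2$-crystals that are finite in each degree, and let $\dep\colon X\to\Z$ be a function. Let $\psi\colon X\to Y$ be an injection preserving degree and $\mathfrak{sl}_2$-weight, such that for all $x\in X$:
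\begin{itemize}
\item[$(*)$] $\ve(\psi x)\geq\ve(x)$, and if equality holds and $(\psi x)^\circ=\psi(x')$, then either $x'=x^\circ$ or $\dep x'<\dep x^\circ$.
\end{itemize}
Suppose $\psi$ is onto in degrees less than $n$. Then $\psi$ commutes with $\ve$ and $\circ$ in degrees at most $n$, and its image contains every $y$ of degree $n$ with $\ve(y)>0$.
\end{lem}
\begin{proof}
We induct on $n$. For $t\geq1$, the elements of degree $n$ with $\ve=t$ correspond to the elements of degree $n-t$ with $\ve=0$ and $\mathfrak{sl}_2$-weight at least $t$. By induction, $X$ and $Y$ have equally many of these. So in degree $n$, the injection $\psi$ maps $\{\ve\geq t\}$ onto $\{\ve\geq t\}$ for all $t\geq1$. This proves the last assertion and shows that $\psi$ preserves $\ve$.

On the elements of degree $n$ with $\ve=t\geq1$, the maps $x\mapsto x^\circ$ and $x\mapsto\psi^{-1}((\psi x)^\circ)$ are injective and have the same finite image. Summing $\dep$ over this image and using $(*)$ shows that they agree.
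\end{proof}

Any word of parentheses lies in a string, as follows. Match the parentheses in the usual way, so that the unmatched ones read $)\cdots)(\cdots($. Then $\tilde f_u$ reverses the last unmatched ``$)$'', $\tilde e_u$ reverses the first unmatched ``$($'', and $\ve$ counts the unmatched ``$($''. The matched pairs are constant along a string.

For a bipartition, we read the addable and removable $u$-boxes from top to bottom, first in $\la^{(1)}$ and then in $\la^{(2)}$, writing ``$($'' for removable and ``$)$'' for addable. The following result is known \cite{Lo}, \cite[\S5.2]{MW}. We include a proof that works over any field and that we will reuse.

\begin{prop}\label{bip}
The bijection $\la\mapsto D^\la$ is an isomorphism of $\mathfrak{sl}_2$-crystals.
\end{prop}
\begin{proof}
For a set $J$ of matched pairs, let $\la_J$ be obtained by moving the removable box of each pair to its addable partner. Put $p_\la=\sum_J(-1)^{|J|}[C^{\la_J}]$; this is the cup basis of \cite{FK}. Each matched pair contributes an $\mathfrak{sl}_2$-invariant tensor factor, so
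\begin{equation}\label{cups}
E_u^{\ve(\la)}p_\la=\ve(\la)!\,p_{\la^\circ},\qquad E_up_{\la^\circ}=0.
\end{equation}
By unitriangularity, $[D^\la]=\sum_{\kappa\unlhd\la}a_\kappa p_\kappa$ with $a_\la=1$. If $t$ is the largest value of $\ve(\kappa)$ with $a_\kappa\neq0$, then
\[
E_u^t[D^\la]=t!\sum_{\ve(\kappa)=t}a_\kappa p_{\kappa^\circ}\neq0.
\]
Hence $\ve(D^\la)\geq t\geq\ve(\la)$. If equality holds throughout, then $p_{\la^\circ}$ occurs in $[(D^\la)^\circ]$. So $(*)$ holds for any function $\dep$ that strictly reverses dominance, and Lemma \ref{compare} applies.
\end{proof}

\subsection{The crystal of monomials}
Let $c_j$ be the number of corner positions $(1,1,1)$ and $(1,1,2)$ that have tier $j$ and residue $u$. For a monomial $\gamma=\prod z_{j,v}^{b_j(v)}$, set $b_{-1}=0$ and
\[
d_j(\gamma)=b_j(q^{-1}u)+b_{j-1}(qu)+c_j.
\]
This does not depend on the exponents of the $z_{i,u}$. Call $\gamma$ {\bf bounded} if $b_j(u)\leq d_j$ for all $j$. In that case, form a word by writing, for $j=0,1,2,\dots$ in turn,
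\[
\underbrace{)\cdots)}_{d_j-b_j(u)}\ \underbrace{(\cdots(}_{b_j(u)}.
\]
We define $\tilde f_u\gamma=z_{j,u}\gamma$ if the last unmatched ``$)$'' belongs to tier $j$, and $\tilde e_u\gamma=\gamma/z_{j,u}$ if the first unmatched ``$($'' belongs to tier $j$. These operations reverse just the indicated parenthesis. So the bounded monomials form an $\mathfrak{sl}_2$-crystal, in which $\gamma$ has $\mathfrak{sl}_2$-weight $\sum_j(d_j-2b_j(u))$.

Here is the meaning of $d_j$. Suppose that the boxes of $\la$ of residue other than $u$ have been filled with integers, and let $y$ be the monomial of this partial filling. For each position $B$ of residue $u$, inside $\la$ or not, let $N(B)$ be the multiset consisting of:
\begin{itemize}
\item the entry immediately to the left of $B$, if there is one;
\item one plus the entry immediately above $B$, if there is one;
\item the tier of $B$, if $B$ is a corner position.
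\end{itemize}
Then $j$ occurs exactly $d_j(y)$ times in all the $N(B)$ together.

\begin{lem}\label{closed}
The set $\B$ of all monomials $\omega_\la$ is a union of strings of bounded monomials. The $\mathfrak{sl}_2$-weights of $\omega_\la$ and $[C^\la]$ agree.
\end{lem}
\begin{proof}
Fill each box with its tier, so that all members of $N(B)$ equal $\tier(B)$. Let $B^-$ be the north-west neighbor of $B$, if it exists. Considering which of $B$, $B^-$ and their two common neighbors lie in $\la$, we find that
\[
|N(B)|-[B\in\la]-[B^-\in\la]=[B\text{ is addable}]-[B^-\text{ is removable}],
\]
where a bracket is $1$ if the statement holds and $0$ otherwise. Let $A_j$ and $R_j$ count the addable and removable $u$-boxes of tier $j$. Summing over the $B$ of tier $j$ gives, for $\gamma=\omega_\la$,
\begin{equation}\label{AR}
(d_j-b_j(u))-b_{j-1}(u)=A_j-R_{j-1}.
\end{equation}
As $R_{j-1}\leq b_{j-1}(u)$, the monomial $\omega_\la$ is bounded. Summing over $j$ gives the claim about $\mathfrak{sl}_2$-weights.

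If tier $j$ has an unmatched ``$)$'', then the left side of \eqref{AR} is positive. So $A_j>0$, and $z_{j,u}\omega_\la\in\B$. If tier $j-1$ has an unmatched ``$($'', then the left side is negative. So $R_{j-1}>0$, and $\omega_\la/z_{j-1,u}\in\B$.
\end{proof}

The series $Z_j=\sum_{i\geq j}z_{i,u}$ are algebraically independent. Let $\mathcal R$ be the space of formal sums $\sum_yyf_y$, where $y$ runs over the monomials free of the $z_{i,u}$, and $f_y\in\mathbb Q[Z_0,Z_1,\dots]$ has degree at most $d_j(y)$ in each $Z_j$. The derivation $\partial=\sum_j\partial/\partial Z_j$ acts on $\mathcal R$. The next lemma is the key step.

\begin{lem}\label{derivation}
For all $v\in\mathcal F$, we have $\ch v\in\mathcal R$ and $\ch(E_uv)=\partial\ch v$.
\end{lem}
\begin{proof}
Take $v=[C^\la]$. Fix a filling, with monomial $y$, of the boxes of residue other than $u$, and assume that it extends to a tableau. The entries of the $u$-boxes can be chosen independently of one another. Let $B\in\la$ be a $u$-box with south-east neighbor $B^+$. The box below $B$ is to the left of $B^+$, and the box to the right of $B$ is above $B^+$. So the allowed entries $j$ of $B$ are given by
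\[
\max N(B)\leq j<\min N(B^+).
\]
Here $N(B)$ is non-empty, and $N(B^+)$ is empty exactly when $B$ is removable. With the conventions $\min\emptyset=\infty$ and $Z_\infty=0$, our filling contributes
\begin{equation}\label{product}
y\prod_{B\in\la,\ \res(B)=u}\bigl(Z_{\max N(B)}-Z_{\min N(B^+)}\bigr)
\end{equation}
to $\ch C^\la$. If a multiset $N(B)$ is used in two factors, then $B$ lies in $\la$ and has a north-west neighbor. In that case $N(B)$ has two members, one serving as its maximum and the other as its minimum. Thus every member of every $N(B)$ is used at most once, and \eqref{product} has degree at most $d_j(y)$ in $Z_j$.

The derivation $\partial$ sends the factor of a removable box to $1$ and kills the other factors. If $B$ is removable, then a filling extends over $\la$ if and only if it extends over $\la\setminus B$, and the factors of the other $u$-boxes are the same for both shapes. Summing over fillings gives $\partial\ch C^\la=\sum_B\ch C^{\la\setminus B}$, where $B$ runs over the removable $u$-boxes.
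\end{proof}

Let $Y$ be the set of LNX simple modules of all the $\Sd^n$. By Theorem \ref{hw}, there is an injection $\psi\colon\B\to Y$ with $\omega(\psi\gamma)=\gamma$. Since $\psi(\omega_\la)$ is a composition factor of $C^\la$, it preserves degree and $\mathfrak{sl}_2$-weight.

\begin{lem}\label{star}
The map $\psi$ satisfies $(*)$, with $\dep$ the depth of monomials.
\end{lem}
\begin{proof}
For a bounded monomial $\gamma=y\prod_jz_{j,u}^{b_j(u)}$, with $y$ free of the $z_{j,u}$, put
\[
p_\gamma=y\prod_{(j,j')}(Z_j-Z_{j'})\prod_iZ_i.
\]
The first product runs over the matched pairs, whose tiers are $j<j'$, and the second over the tiers of the unmatched ``$($''. These elements satisfy \eqref{cups} with $\partial$ in place of $E_u$. For fixed $y$, they are unitriangular with respect to the finitely many products $y\prod_jZ_j^{b_j}$ with $b_j\leq d_j(y)$. So every element of $\mathcal R$ is uniquely a formal sum of multiples of the $p_\gamma$. Moreover, $p_\gamma$ is $\gamma$ plus monomials of greater depth.

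Let $D=\psi\gamma$, and use Lemma \ref{derivation} to write $\ch D=\sum_\alpha a_\alpha p_\alpha$. By Theorem \ref{hw}(1), $\gamma$ is the unique index of least depth with a non-zero coefficient. If $t$ is the largest value of $\ve(\alpha)$ with $a_\alpha\neq0$, then
\[
\ch E_u^t[D]=\partial^t\ch D=t!\sum_{\ve(\alpha)=t}a_\alpha p_{\alpha^\circ}\neq0.
\]
So $\ve(D)\geq t\geq\ve(\gamma)$. If equality holds throughout, then $p_{\gamma^\circ}$ occurs in $\ch D^\circ$. Hence $\omega(D^\circ)$ either equals $\gamma^\circ$ or has smaller depth.
\end{proof}

\subsection{Comparison of the crystals}\label{sec:compare}
We now let $u$ vary.

\begin{lem}\label{singular}
If $D$ is LNX and $E_u[D]=0$ for all $u$, then $D\cong D^\rho$ for a seed $\rho$.
\end{lem}
\begin{proof}
The restriction of $D$ vanishes, so no weight of $D$ ends in a part $\mu_j=1$ with $j\geq1$. By symmetry, no weight of $D$ has $\mu_j=1$ for any $j\geq1$.

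Let $\langle\beta_0,\beta_1,\dots\rangle$ denote the coefficient in a character of the monomial given by these multisets. Fix $j\geq1$, put $\beta=\beta_j$, and let $b(v)$ be the multiplicity of $v$ in $\beta$. We claim that for every module and every $v\in\K^\times$, with $v'=q^{-1}v$,
\begin{equation}\label{strip}
(b(v)-b(v'))\langle\dots,\beta,\dots\rangle=\langle\dots,\{v\},\beta-\{v\},\dots\rangle-\langle\dots,\beta-\{v'\},\{v'\},\dots\rangle.
\end{equation}
A term is read as $0$ if the element to be removed is not in $\beta$.

It suffices to check this for $C^\la$. Fix the positions of all entries other than the displayed ones, and let $\theta$ be the remaining skew shape, whose residues form $\beta$. Suppose first that $\theta$ has no two vertically adjacent boxes. Then it contributes $b(v)-b(v')$ on the left. On the right, it contributes the number of its rows that begin with residue $v$, minus the number that end with residue $v'$. These two numbers are $b(v)$ and $b(v')$, each reduced by the number of horizontally adjacent pairs with residues $v',v$. So the sides agree.

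Any other $\theta$ contributes $0$ on the left. In the first term on the right, the box with the singleton entry must be the upper box of every vertically adjacent pair. In the second term, it must be the lower box of every such pair. So if there are two or more pairs, both terms vanish. If there is exactly one, then $\theta$ contains no $2\times2$ square, so the upper box has no left neighbor in $\theta$ and the lower box has no right neighbor. Both terms are then $1$ if the upper box has residue $v$, and both are $0$ otherwise. This proves \eqref{strip}.

For $D$, the right side of \eqref{strip} vanishes. So each multiset $\beta_j$ of $\omega(D)$ with $j\geq1$ is invariant under multiplication by $q$. It therefore consists of some number $\sigma_j$ of copies of the orbit $-q^\Z$, with $\sigma_j=0$ if $e=\infty$. The $\sigma_j$ weakly decrease, by symmetry and the maximality of the weight. By Lemma \ref{char}, $\beta_0$ consists of the residues of $((a),\emptyset)$ for some $a$. Thus $\omega(D)=\omega_\rho$ for the seed $\rho=((a),e\sigma)$. A seed is a weight, so $D\cong D^\rho$ by Theorem \ref{hw}.
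\end{proof}

\begin{thm}\label{iso}
The map $\la\mapsto\omega(D^\la)$ is a bijection from the LNX bipartitions to $\B$, and it commutes with all $\tilde e_u$ and $\tilde f_u$.
\end{thm}
\begin{proof}
We show by induction on $n$ that $\psi$ is onto in degree $n$. Let $D\in Y$ have degree $n$. If $E_u[D]\neq0$ for some $u$, then $D$ lies in the image by Lemma \ref{compare}, whose hypotheses hold by Lemmas \ref{perfect}, \ref{closed} and \ref{star}. Otherwise, $D=\psi(\omega_\rho)$ for a seed $\rho$ by Lemma \ref{singular}. Thus $\psi$ is bijective, and Lemma \ref{compare} shows that it is an isomorphism of $\mathfrak{sl}_2$-crystals for every $u$. Now apply Proposition \ref{bip}.
\end{proof}

\section{Proofs of the main theorems}
We return to arbitrary $Q$ and $q$. It remains to see when two bipartitions share a monomial.

\begin{lem}\label{collide}
Suppose $\omega_\la=\omega_\kappa$, and that $\la$ and $\kappa$ differ in tier $j$. Then $j\geq1$. After possibly exchanging $\la$ and $\kappa$, the two rows of tier $j$ have lengths $(a+c,b)$ in $\la$ and $(a,b+c)$ in $\kappa$, where $a,b\geq0$ and $c\geq1$. Furthermore $Q\in-q^\Z$, and either $q^c=1$ or $Q=-q^{b-a+\delta}$.
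\end{lem}
\begin{proof}
The two bipartitions have equally many boxes in each tier, which gives the claims about $j$ and the lengths. Canceling their common boxes in tier $j$ leaves an equality of multisets
\[
\{x,xq,\dots,xq^{c-1}\}=\{x',x'q,\dots,x'q^{c-1}\},\qquad x=Qq^{a+1-j-\delta},\quad x'=-q^{b+1-j}.
\]
So $Q\in-q^\Z$. If $q^c\neq1$, then $x$ is the only element whose multiplicity drops when this multiset is multiplied by $q$. The same is true of $x'$, so $x=x'$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
The monomial $\omega_\la$ involves only tiers at most $r$ exactly when $\la\in\Pi_n(m)$. By Theorem \ref{hw}, Theorem \ref{A} therefore reduces to showing that every $\omega(D)$ has the form $\omega_\la$.

{\bf The case $Q\notin-q^\Z$.} The $\omega_\la$ are distinct by Lemma \ref{collide}, so they account for all simple $\Sd^n$-modules. Hence $\Sl^n(m)$ has $|\Pi_n(m)|$ simple modules, and every cell is \LNX{m}.

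{\bf The case $q=1$, $Q=-1$.} All residues equal $-1$, so $\omega(D)$ is determined by its weight $\rho$. By symmetry and maximality, $\rho_1\geq\rho_2\geq\cdots$. Thus $\rho$ is a seed, $\omega(D)=\omega_\rho$, and $D\cong D^\rho$. Both theorems now follow from Theorem \ref{hw}.

{\bf The case $q\neq1$, $Q\in-q^\Z$.} Theorem \ref{A} follows from Theorem \ref{iso}. Every seed $\rho$ is LNX, with $\omega(D^\rho)=\omega_\rho$. The LNX bipartitions are closed under Kashiwara operators, and applying the $\tilde e_u$ to one of them for as long as possible ends at a seed, by Lemma \ref{singular}. So they are exactly the bipartitions $\la=\tilde f_{u_1}\cdots\tilde f_{u_p}\rho$. For these, Theorem \ref{iso} gives $\omega(D^\la)=\tilde f_{u_1}\cdots\tilde f_{u_p}\omega_\rho$, and we apply Theorem \ref{hw}(2). Finally, a highest weight has $\mu_1\geq\mu_2\geq\cdots$, so it is supported in $[0,n]$. The condition is thus automatic when $r\geq n$.
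\end{proof}

\begin{example}
In the setting of Section \ref{sec:counter}, we have $((1,1),(1))=\tilde f_{-1}\tilde f_{-q}\tilde f_{-q^2}(\emptyset,\emptyset)$. The same operators send the monomial $1$ to $z_{02}$, then $z_{02}z_{11}$, then $z_{02}z_{11}z_{20}$. So for odd $m$, this bipartition is \LNX{m} exactly when $m\geq5$, although its cell module is already non-zero for $m=3$.
\end{example}

\begin{proof}[Proof of Theorem \ref{C}]
Conditions (1), (2) and (3) are equivalent by Theorems \ref{KX} and \ref{A}.

{\bf (4) implies (3).} Suppose (3) fails, and take $a,b,c$ as in Lemma \ref{collide}. If $m$ is even, then $a+b+c\leq n$. When $Q=-q^{b-a}$, the exponent satisfies $|b-a|<n$. Otherwise $e\leq c\leq n$, and $Q=-q^k$ for some $0\leq k<e$. Either way, (4) fails.

If $m$ is odd, then the row of length $a+c$ is not the first row of $\la^{(1)}$, so $2(a+c)+b\leq n$. When $Q=-q^{b-a+1}$, we have
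\[
\tfrac{4-n}{2}\leq1-a\leq b-a+1\leq b+1\leq n-1.
\]
Otherwise $e\leq c\leq n/2$, and $Q=-q^k$ for some $1\leq k\leq e$. This $k$ also lies in the forbidden range, since $n\geq2$.

{\bf (3) implies (4).} Let $Q=-q^k$ with $k$ in the forbidden range. In each line below, the two bipartitions are distinct, lie in $\Pi_n(m)$, and have the same monomial.
\[
\begin{array}{l|l|l}
m\text{ even},\ 0\leq k<n&((n-k),(k))&(\emptyset,(n))\\
m\text{ even},\ -n<k<0&((n),\emptyset)&((-k),(n+k))\\
m\text{ odd},\ 1\leq k<n&((n-k,1),(k-1))&((n-k),(k))\\
m\text{ odd},\ \frac{4-n}2\leq k\leq0&((n+k-2,2-k),\emptyset)&((n+k-2,1-k),(1))
\end{array}
\]
Only tiers $0$ and $1$ occur, which is why the answer is the same for all $m\geq2$ of a given parity.
\end{proof}

\subsection{Blocks and cylindric bipartitions}
The symmetric polynomials in the $L_i$ split $\Sl^n(m)$ into cellular summands $\Sl(\beta)$, one for each multiset $\beta$ of residues. For large $m$ these are the blocks \cite[\S6.1]{MW}. Applying Theorems \ref{KX} and \ref{A} to one summand gives a criterion valid for all $m$.

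\begin{cor}
The algebra $\Sl(\beta)$ is quasi-hereditary if and only if the elements of $\Pi_n(m)$ with residues $\beta$ have distinct monomials.
\end{cor}

For even $m$, the cylindric bipartitions of \cite{FLOTW} give an index set without repetition.

\begin{cor}
Let $m$ be even and $Q=-q^k$ with $0\leq k<e\leq\infty$. Then $\la\mapsto\omega_\la$ identifies the simple $\Sl^n(m)$-modules with the $\la\in\Pi_n(m)$ such that
\[
0\leq\la^{(1)}_j+k-\la^{(2)}_j\leq e\qquad\text{for all }j.
\]
\end{cor}
\begin{proof}
Put $x_j=\la^{(1)}_j+k$ and $y_j=\la^{(2)}_j$. The residues in tier $j$ are the $-q^{i+1-j}$ for $k\leq i<x_j$ and for $0\leq i<y_j$. Consider the two moves that replace $(x_j,y_j)$, for all $j$ at once, by
\[
(\max(x_j,y_j),\min(x_j,y_j))\qquad\text{or}\qquad(\min(x_j,y_j+e),\max(x_j-e,y_j)).
\]
Each produces a bipartition with the same monomial. The first reflects the negative differences $x_j-y_j$ in $0$, and the second reflects those greater than $e$ in $e$. Alternating the moves eventually brings every difference into $[0,e]$.

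Suppose that two distinct bipartitions satisfying the inequalities have the same monomial. In the notation of Lemma \ref{collide}, both $s+c$ and $s-c$ lie in $[0,e]$, where $s=a+k-b$. Hence $0<s<e$ and $0<c<e$. But that lemma gives $q^s=1$ or $q^c=1$, a contradiction.
\end{proof}

\end{document}
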